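\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lm}{\lambda}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\mb}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\noindent}

\begin{document}

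\title{The categorical boson-fermion correspondence via a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian expressed the generators of a Heisenberg category as complexes of generators of a Clifford category.
We give a short proof of this theorem.
The isomorphism is a commutator with central elements of the symmetric group algebras.
It is verified by Lagrange interpolation and one identity between Jucys-Murphy elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bosonic and fermionic Fock spaces of charge zero both have bases indexed by partitions.
The boson-fermion correspondence identifies them, and writes the Heisenberg generators as infinite quadratic expressions in a Clifford algebra \cite[Chapter 14]{Kac}.

Tian \cite{T2} lifted such expressions to bimodules, over a field $\K$ of characteristic zero.
The Heisenberg side is the algebra $B$ of injections between finite sets, with its induction and restriction bimodules $P$ and $Q$.
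The Clifford side is a DG algebra $R=\bigoplus_k R_k$, with bimodules $T(i)$ lifting the Clifford generators $t_i$.
There is an equivalence $\cg: D(B^e)\ra D(R_0^e)$ between the derived categories of bimodules.
The expression
$$\sum_{i\le 0}t_{2i}t_{2i-1}-\sum_{i>0}t_{2i-1}t_{2i}$$
is lifted to a two-term complex $\ov Q$.
The main theorem \cite[Theorem 5.3]{T2} says that $\cg(Q)\cong \ov Q$.
Its adjoint form is $\cg(P)\cong\ov P$.

We reprove both statements, see Theorem \ref{thm main} and Corollary \ref{cor P}.
The idea is to write down the map.
Regard a partition $\lm$ as a set $\x(\lm)\subset\Z$ of occupied positions.
The central element
$$G_m(z)=\prod_{a=1}^m\Big(1-\frac{1}{z-X_a}\Big),$$
built from the Jucys-Murphy elements $X_a$, acts on the representation $\lm$ by a rational function which records this set.
Taking a residue at $z=i$ gives a central element $\gamma_i$, which is nonzero exactly on the partitions that occupy $i$.
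If $v\in B$ is the standard inclusion, then the commutator $\gamma_iv-v\gamma_i$ defines the component of the isomorphism from $Q$ to the term $T(2i)T(2i-1)$ of $\ov Q$.

\vspace{.2cm}
\n{\bf Comparison with other works.}
The theorem and all objects in it are due to Tian, and the only earlier proof we know is the one in \cite{T2}.
It evaluates both sides on each arrow of Young's lattice, using a rescaled seminormal basis on one side and cofactors of a Cauchy determinant on the other.
The two product formulas are then matched by cases, one of which is written out.
Our map is defined on the whole bimodule, so there are no structure constants to compute or compare.

No lemma of \cite{T1,T2} is assumed.
We quote classical facts about symmetric and Coxeter groups, derived Morita theory, and the quiver description of $B$ \cite{SS,Du}, which is needed to define $\cg$.
The facts about $R$ in Section \ref{sec R} go back to \cite{T1,T2}; we derive them from the Coxeter group of type $B$.
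Two points in the original definitions need care, a sign and a completion, see Remarks \ref{rmk sign} and \ref{rmk complete}.
The separate results of \cite[Section 6]{T2} on vertex operators are not discussed.

Generating functions in the Jucys-Murphy elements are a standard tool.
They appear in Biane's work \cite{Bi}, and in the study \cite{KLM} of the center of Khovanov's Heisenberg category \cite{Kh}.
Other categorical forms of the correspondence were given by Frenkel, Penkov and Serganova \cite{FPS}, Cautis and Sussan \cite{CS}, and Gonz\'alez \cite{Go}.

\vspace{.2cm}
\n{\em Convention:} Our algebras have distinguished orthogonal idempotents in place of a unit.
A bimodule is the direct sum of the components cut out by them, and products of bimodules are formed componentwise.
We set $1/r!=0$ for $r<0$.

\section{The bosonic Fock space}

\subsection{The algebra $B$}
Let $B(m,n)$ have as a basis the injections $\{1,\dots,m\}\ra\{1,\dots,n\}$.
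Let $B=\bigoplus_{m,n\ge0} B(m,n)$, where $fg$ means $f$ followed by $g$.
This is the algebra of \cite[Definition 2.1]{T2}: the relations given there hold for injections, and they rewrite every word as a permutation followed by an increasing injection.
The subalgebra $B(n,n)=\K[S(n)]$ has unit $1(n)$.

Let $v=v_n\in B(n-1,n)$ be the standard inclusion, and $s_n=(n,n+1)$.
Let $\rho: B(m,n)\ra B(m+1,n+1)$ extend an injection by $m+1\mapsto n+1$.
We use $\rho$ to view $S(n)$ inside $S(n+1)$.
The algebra $B$ is generated by the permutations $g$ and the elements $v_n$, and
\begin{equation}\label{eq B}
gv=v\rho(g),\qquad \rho(v_n)=v_{n+1}s_n,\qquad v_nv_{n+1}s_n=v_nv_{n+1}.
\end{equation}
Left multiplication by $v$ is a bijection $B(n,n)\ra B(n-1,n)$.

For $\lm\vdash n$, let $L_\lm$ be the simple $\K[S(n)]$-module, $\pi_\lm$ its central idempotent, and $e_\lm$ a primitive idempotent.
Put $V_\lm=Be_\lm$.
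Let $\Res(\lm)$ be the set of partitions obtained from $\lm$ by removing a box.
If $\ov\lm_a$ is the length of the $a$-th column, define
$$\x(\lm)=(x_1,x_2,\dots),\qquad x_a=a-\ov\lm_a .$$
This identifies partitions with strictly increasing sequences of integers such that $x_a=a$ for large $a$.
Adding a box to column $a$ lowers $x_a$ by one.

\begin{defn}
The algebra $F$ has a basis element $(\lm\|\mu)$ for each pair such that all entries of $\x(\lm)-\x(\mu)$ are $0$ or $1$.
The product $(\lm\|\mu)(\mu\|\eta)$ is $(\lm\|\eta)$ if that element exists.
All other products are zero.
\end{defn}

By Sam and Snowden \cite[Section 3]{SS}, see also \cite[Theorem 3.1]{Du}, there is an algebra isomorphism
$F\cong\bigoplus_{\lm,\mu}e_\lm Be_\mu$ sending $(\lm\|\lm)$ to $e_\lm$.
Such an isomorphism is part of the definition of $\cg$.
We fix an arbitrary one, and use the resulting Morita equivalence to identify $F$-bimodules with $B$-bimodules.

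\subsection{Interpolation}
\begin{defn}
For $i\in\Z$, put $\gamma_i(\lm)=0$ if $i\notin\x(\lm)$, and
$$\gamma_i(\lm)=(N-i)!\prod_{a\le N,\ x_a\ne i}(x_a-i)^{-1}\qquad\text{if } i\in\x(\lm),$$
where $N\ge\max(\lm_1,i)$.
\end{defn}
This does not depend on $N$, since $x_{N+1}=N+1$.
It is nonzero if and only if $i\in\x(\lm)$.

\begin{lemma}\label{lem interp}
Let $\lm$ be a partition.

\n(1) For any vector space $V$, the following map is bijective:
$$\prod_{i\in\x(\lm)}V\ra\prod_{j>0}V,\qquad (c_i)_i\mapsto\Big(\sum_{i\le j}\frac{c_i}{(j-i)!}\Big)_j .$$

\n(2) For $j>0$, we have $\sum_{i\le j}\gamma_i(\lm)/(j-i)!=\delta_{j,1}$.
\end{lemma}
\begin{proof}
Take $N\ge\lm_1$, and put $p_j(z)=\prod_{l=j+1}^N(l-z)$ for $0\le j\le N$.
Then $p_j$ has degree $N-j$, and $p_j(i)=(N-i)!/(j-i)!$ for all integers $i\le N$.

The first $N$ coordinates of the image in (1) depend only on $c_{x_1},\dots,c_{x_N}$, through the matrix $\big(p_j(x_a)/(N-x_a)!\big)$.
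It is invertible, because $p_1,\dots,p_N$ is a basis of the polynomials of degree less than $N$ and the $x_a$ are distinct.
This holds for all large $N$, which proves (1).

For $N\ge j$, the sum in (2) is $\sum_{a\le N}p_j(x_a)\prod_{b\le N,\,b\ne a}(x_b-x_a)^{-1}$.
By Lagrange interpolation, it is the coefficient of $(-z)^{N-1}$ in $p_j$.
\end{proof}

\section{The Heisenberg algebra}

For a $B$-bimodule $M$, write $M(m,n)=1(m)M1(n)$.
The Heisenberg generators are lifted to the bimodules
\begin{align*}
P(m,n)&=B(m,n+1), & f\cdot p\cdot g&=f\,p\,\rho(g),\\
Q(m,n)&=B(m+1,n), & f\cdot q\cdot g&=\rho(f)\,q\,g.
\end{align*}

We construct maps out of $Q$ as commutators.
Let $c=(c_m)_{m\ge0}$ be a family of elements $c_m\in M(m,m)$ such that $c_m$ commutes with $S(m)$.
Define $\Phi_c:Q\ra M$ by
$$\Phi_c(q)=(c_mv-vc_{m+1})\,q,\qquad q\in Q(m,n)=B(m+1,n),$$
and for $m\ge1$ put
$$\Delta_m(c)=c_{m-1}vv+vvc_{m+1}-vc_mv(1+s_m)\in M(m-1,m+1).$$

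\begin{lemma}\label{lem comm}
If $\Delta_m(c)=0$ for all $m$, then $\Phi_c$ is a map of bimodules.
\end{lemma}
\begin{proof}
Put $\phi_m=c_mv-vc_{m+1}$.
The map is right linear.
It is left linear if $f\phi_n=\phi_m\rho(f)$ for all generators $f\in B(m,n)$.
By (\ref{eq B}) this holds for permutations, and $\phi_{m-1}\rho(v_m)-v_m\phi_m=\Delta_m(c)$.
\end{proof}

Let $\gamma_i$ denote the family of central elements $\sum_{\lm\vdash m}\gamma_i(\lm)\pi_\lm\in B(m,m)$.

\begin{lemma}\label{lem JM}
We have $\Delta_m(\gamma_i)=0$ for all $m$ and $i$.
\end{lemma}
\begin{proof}
Let $X_a=\sum_{b<a}(b,a)$.
By Jucys and Murphy \cite{Ju,Mu}, $L_\lm$ has a basis indexed by standard tableaux, on which $X_a$ acts by the content of the box containing $a$.
The contents in column $a$ are $x_a,\dots,a-1$.
So for $N\ge m$ the product below telescopes in each column:
$$G_m:=\prod_{a=1}^m\Big(1-\frac1{z-X_a}\Big)=\sum_{\lm\vdash m}\pi_\lm\prod_{a\le N}\frac{a-z}{x_a(\lm)-z}.$$
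Thus, for large $N$, the $m$-th term of $\gamma_i$ is $-(N-i)!$ times the residue at $z=i$ of $G_m/\prod_{a\le N}(a-z)$.
It is therefore enough to show that $\Delta_m(G)=0$ in $B\ot\K(z)$.

Write $s=s_m$, $\alpha=(z-X_m)^{-1}$ and $\beta=(z-X_{m+1})^{-1}$.
The relation $sX_{m+1}=X_ms+1$ gives $s\beta=\alpha s+\alpha\beta$.
Hence
\begin{align*}
\Delta_m(G)&=vv\,G_{m-1}\big(1+(1-\alpha)(1-\beta)-(1-\alpha)(1+s)\big)\\
&=vv\,G_{m-1}(1-s)(1-\beta).
\end{align*}
This is zero, since $G_{m-1}$ commutes with $s$ and $vvs=vv$.
\end{proof}

\section{The fermionic Fock space and the Clifford algebra}\label{sec R}

\subsection{The DG algebra $R$}
We write the diagrams of \cite[Section 4.1]{T2} as words, and divide all labels by two.
Reading a word from left to right corresponds to reading a diagram upwards.

There is an idempotent $\mb_\x$ for each sequence $\x$ of integers such that $x_a=a+k$ for some $k$ and all large $a$.
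The number $k$ is the charge, and $R_k$ is the summand of charge $k$.
The other generators are the crossings $\mb_\x\sigma_a=\sigma_a\mb_{\x'}$ and the dots $\mb_\x\xi_a=\xi_a\mb_{\x''}$.
Here $\x'$ is obtained by exchanging $x_a$ and $x_{a+1}$, and $\x''$ by lowering $x_a$ by one.
Dots have degree $0$.
The crossing $\mb_\x\sigma_a$ has degree $1$ if $x_a>x_{a+1}$, and $-1$ otherwise.
The following relations are imposed after multiplying by any $\mb_\x$ on the left:
\begin{enumerate}
\item[(R1)] $\sigma_a\sigma_b=-\sigma_b\sigma_a$ for $|a-b|>1$; \ $\xi_a\sigma_b=\sigma_b\xi_a$ for $a\ne b,b+1$; \\
$\xi_a\xi_b=(-1)^{\delta_{x_a,x_b}}\xi_b\xi_a$ for $a\neq b$;
\item[(R2)] $\xi_a^2=0$;
\item[(R3)] $\sigma_a^2=1-\delta_{x_a,x_{a+1}}$;
\item[(R4)] $\sigma_a\sigma_{a+1}\sigma_a=\sigma_{a+1}\sigma_a\sigma_{a+1}$;
\item[(R5)] $\xi_a=\sigma_a\xi_{a+1}\sigma_a$.
\end{enumerate}
The differential is determined by $d(\mb_\x\sigma_a)=\delta_{x_a,x_{a+1}}\mb_\x$, and by $d(\mb_\x\xi_a)=0$ when $x_b>x_a$ for all $b>a$.

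Let $R_{[N]}$ be the subalgebra generated by the idempotents and $\sigma_1,\dots,\sigma_{N-1},\xi_N$.
By (R5), $R$ is the increasing union of these subalgebras.
The same letters denote the Coxeter generators of the group $W_N$ of signed permutations, in which $\xi_a$ changes the $a$-th sign.
For a finite set $S$, put $\xi_S=\prod_{a\in S}\xi_a$, and put $\tau_a=\sigma_1\cdots\sigma_{a-1}$.
We use the following standard facts \cite[Theorem 3.3.1 and Section 8.1]{BB}.
\begin{enumerate}
\item[(W1)] (Tits) Reduced words for the same element are related by braid moves.
Braid moves bring any other word to one with two equal adjacent letters.
\item[(W2)] A reduced word has at most one dot on each strand, and stays reduced in $W_{N+1}$ after substituting (R5).
The words $\xi_S$, expanded by (R5), are reduced.
\item[(W3)] The shortest representatives of the right cosets of $\langle\sigma_2,\dots,\sigma_{N-1},\xi_N\rangle$ are $\tau_a$ and $\tau_a\xi_a$.
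They are the $2N$ prefixes of $\xi_1=\sigma_1\cdots\sigma_{N-1}\xi_N\sigma_{N-1}\cdots\sigma_1$.
\end{enumerate}

\begin{lemma}\label{lem basis}
Choose a reduced word $\dot w$ for each $w\in W_N$.
The elements $\dot w\mb_\y$ form a basis of $R_{[N]}\mb_\y$, and any word representing $w$ is equal to $0$ or $\pm\dot w\mb_\y$ in it.
\end{lemma}
\begin{proof}
The generators of $R_{[N]}$ satisfy the braid relations of $W_N$ up to sign.
The one of length four is $\xi_{N-1}\xi_N=\pm\xi_N\xi_{N-1}$.
At each idempotent, the square of a generator is $0$ or $1$.
So the second assertion follows from (W1).

For independence, define $\wt R$ by replacing (R3) with $\sigma_a^2=1$.
The dots, subject to (R1) and (R2), define an algebra with basis $\mb_\x\xi_S$, on which permutations of the strands act.
The algebra $\wt R$ is its crossed product with Schur's twisted group algebra of the finitary symmetric group \cite[Section 13.1]{Kl}.
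Hence reduced words for distinct signed permutations are independent in $\wt R$.

Filter $\wt R$ by the spans of the words of degree at least $r$.
The only inhomogeneous relation replaces a word $\sigma_a^2$ of degree $-2$ by $1$.
By (W1), every word is therefore zero or $\pm$ a reduced word of no smaller degree.
So the reduced words remain independent in the associated graded algebra.
That algebra satisfies (R1)--(R5), so they are independent in $R$.
\end{proof}

\begin{rmk}\label{rmk sign}
The sign for two dots with equal labels in (R1) is invisible over $\mathbb F_2$, and is not spelled out in the text of \cite{T2}.
It comes from the Leibniz rule.
By the proof above, the braid and quadratic relations suffice to present $R_{[N]}$.
Take $N$ so large that $\xi=\xi_N$ is closed, and write $\sigma=\sigma_{N-1}$.
Applying $d$ to these relations imposes a condition only for $x_{N-1}=x_N$, where
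$$d(\mb_\x\sigma\xi\sigma\xi)=\mb_\x\xi\sigma\xi=-d(\mb_\x\xi\sigma\xi\sigma).$$
The convention does not affect Theorem \ref{thm main}.
Multiplying $\mb_\x\xi_a$ by $(-1)^{\#\{b>a\,:\,x_b<x_a\}}$ makes all dots commute and moves the sign to (R5).
If one instead omits the sign and closes the relations under $d$, one obtains a quotient of $R$ whose kernel lies in the span of the words with two dots of equal label.
A nonzero word of this kind has repeated labels at both ends.
So $R\mb_\y$ and $\mb_\y R$ do not change when $\y$ is strictly increasing, and neither does the complex $e\ov Qe$ computed below.
\end{rmk}

Let $e$ be the formal sum of the idempotents $\mb_{\x(\lm)}$.

\begin{prop}\label{prop corner}
We have $eR_0e=F$, in degree zero.
The functor $M\mapsto eMe$ is an equivalence $D(R_0^e)\ra D(F^e)$.
\end{prop}
\begin{proof}
Along a strand of a reduced word the label drops by at most one.
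If the labels at both ends are strictly increasing, the strands must keep their order.
So $eR_0e$ has a basis of elements $\mb_{\x(\lm)}\xi_S\mb_{\x(\mu)}$, which multiply like the $(\lm\|\mu)$.

A crossing of distinct labels is closed and invertible.
Hence $R\mb_\x$ is a shift of $R\mb_\y$, where $\y$ is the nondecreasing rearrangement of $\x$.
If $y_a=y_{a+1}$, then $\mb_\y=d(\mb_\y\sigma_a)$.
Thus
\begin{equation}\label{eq contr}
R\mb_\x\text{ is contractible whenever $\x$ has a repeated entry.}
\end{equation}
The same is true for right modules, so the bimodules $R\mb_{\x(\lm)}\ot_\K\mb_{\x(\mu)}R$ generate $D(R_0^e)$.
Restriction to a full DG subcategory whose representable modules generate is an equivalence of derived categories \cite{Ke}.
\end{proof}

The functor $\cg:D(B^e)=D(F^e)\ra D(R_0^e)$ is the inverse of this equivalence.

\subsection{The Clifford bimodules}
Let $(i,\z)$ denote the sequence $\z$ with $i$ placed in front.
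Adding a strand labeled $i$ on the left is a map of DG algebras $R\ra R$.
Its induction and restriction bimodules are
$$T(2i)=\bigoplus_\z R\,\mb_{(i,\z)},\qquad T(2i-1)=\bigoplus_\z\mb_{(i,\z)}R .$$
Juxtaposition of bimodules means tensor product over $R$.
Let $U_i$ be the charge zero summand of $T(2i)T(2i-1)$, and let $u_i:U_i\ra R_0$ be the multiplication $f\ot g\mapsto fg$.

\begin{lemma}\label{lem free}
As a graded left module, $T(2i-1)\mb_\y$ is free on the generators
$$\tau_a\mb_\y\quad(y_a=i),\qquad \tau_a\xi_a\mb_\y\quad(y_a=i-1).$$
Each spans a shifted copy of $R\mb_\z$, where $\z$ is $\y$ with $y_a$ deleted.
The differential of a generator lies in the span of the shorter generators.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem basis} and (W3) for large $N$.
The differential of a word is a sum of words with one letter deleted.
\end{proof}

In particular, $U_i$ is also the derived tensor product.

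Suppose that $i-1\in\x(\mu)$ and $i\notin\x(\mu)$.
Let $\mu^i$ be the partition obtained by replacing the entry $i-1$ with $i$.
Every element of $\Res(\mu)$ arises in this way from a unique $i$.

\begin{prop}\label{prop E}
The cohomology of $eU_ie$ is a bimodule $E_i$ in degree zero.
View it as a $B$-bimodule.
The map $u_i:E_ie_\mu\ra V_\mu$ is as follows.
\begin{enumerate}
\item[(a)] If $i\in\x(\mu)$, it is an isomorphism.
\item[(b)] If $i\notin\x(\mu)$ and $i-1\in\x(\mu)$, then $E_ie_\mu\cong V_{\mu^i}$, and $u_i$ is right multiplication by $(\mu^i\|\mu)$.
\item[(c)] Otherwise $E_ie_\mu=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\y=\x(\mu)$.
Each generator in Lemma \ref{lem free} contributes a shifted copy of $R\mb_{(i,\z)}$ to $U_i\mb_\y$.
In case (c) there are no generators.

In case (a), $\tau_a\mb_\y$ is closed and invertible.
Its copy is a subcomplex which $u_i$ maps isomorphically onto $R\mb_\y$.
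If there is a second generator, its sequence $\z$ still contains $i$.
So the quotient is contractible by (\ref{eq contr}).

In case (b), the only generator is the product of the closed invertible element $\tau_a\mb_{\x(\mu^i)}$ and the element $\xi_a\mb_\y=(\mu^i\|\mu)$.
So $U_i\mb_\y\cong R\mb_{\x(\mu^i)}$, and $u_i$ is as stated.

Now multiply by $e$ on the left and use Proposition \ref{prop corner}.
\end{proof}

\section{Categorical boson-fermion correspondence}

\subsection{The case of $Q$}
\begin{defn}[{\cite[Definition 5.2]{T2}}]
Let
$$\ov Q=\Big(\prod_{i\in\Z}U_i\ \oplus\ \prod_{j>0}R_0[-1],\quad d_{i,j}=\frac{u_i}{(j-i)!}\ \text{ for } i\le j\Big),$$
where $d_{i,j}$ maps $U_i$ to the $j$-th copy of $R_0$.
\end{defn}

\begin{rmk}\label{rmk complete}
By Lemma \ref{lem free}, $U_i\mb_\y=0$ for $i<\min\y$.
So each coordinate of the differential is a finite sum.
In \cite{T2} the products are written as direct sums.
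They have to be completed, since each $U_i$ maps to infinitely many copies of $R_0$.
The completion above is the inverse limit of the truncations to $i,j\le n$, and these truncations are what the proof in \cite{T2} computes with.
\end{rmk}

\begin{thm}\label{thm main}
There is an isomorphism $\cg(Q)\cong\ov Q$ in $D(R_0^e)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop E} and the long exact sequence, the only cohomology of $e\ov Qe$ is the kernel (in degree $0$) and the cokernel (in degree $1$) of
$$\partial:\prod_{i\in\Z}E_i\ra\prod_{j>0}B,\qquad (\varepsilon_i)_i\mapsto\Big(\sum_{i\le j}\frac{u_i(\varepsilon_i)}{(j-i)!}\Big)_j .$$
A complex whose cohomology lies in degree zero is isomorphic to that cohomology in the derived category.
So it suffices to construct an exact sequence of $B$-bimodules
\begin{equation}\label{eq ses}
0\ra Q\xra{\ \Phi\ }\prod_{i\in\Z}E_i\xra{\ \partial\ }\prod_{j>0}B\ra0 .
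\end{equation}

\vspace{.1cm}
\n{\bf Step 1: The map $\Phi$.}
If $i\in\x(\mu)$, then $u_i:E_i\pi_\mu\ra B\pi_\mu$ is bijective by Proposition \ref{prop E}(a).
Lift $\gamma_i(\mu)\pi_\mu$ through this bijection.
The lift commutes with $S(|\mu|)$, by injectivity.
Summing over $\mu$ gives a family $\wt\gamma_i$ in $E_i$, with $u_i(\wt\gamma_i)=\gamma_i$.
It is killed on both sides by $\pi_\mu$ when $i\notin\x(\mu)$.

We claim that $\pi_\lm\Delta_m(\wt\gamma_i)\pi_\mu=0$ for all $\lm\vdash m-1$ and $\mu\vdash m+1$.
By Lemma \ref{lem JM}, this element is in the kernel of $u_i$.
By Proposition \ref{prop E}, $u_i$ is injective on $\pi_\lm E_i\pi_\mu$, unless we are in case (b) and $(\lm\|\mu^i)$ exists with $(\lm\|\mu^i)(\mu^i\|\mu)=0$.
In that event a single entry takes the values $i+1,i,i-1$ in $\x(\lm),\x(\mu^i),\x(\mu)$.
Then $i$ lies in neither $\x(\lm)$ nor $\x(\mu)$, so
$$\pi_\lm\Delta_m(\wt\gamma_i)\pi_\mu=-v\,\wt\gamma_i\,v\ \pi_\lm(1+s_m)\pi_\mu .$$
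The two boxes of $\mu\backslash\lm$ lie in one column, so $\pi_\lm(1+s_m)\pi_\mu=0$ by Pieri's rule.
This proves the claim.

By Lemma \ref{lem comm}, $\Phi=(\Phi_{\wt\gamma_i})_{i\in\Z}$ is a map of bimodules.

\vspace{.1cm}
\n{\bf Step 2: The composition.}
The $j$-th coordinate of $\partial\Phi$ is $\Phi_c$, for $c=\sum_{i\le j}\gamma_i/(j-i)!$.
By Lemma \ref{lem interp}(2), $c$ is the scalar $\delta_{j,1}$.
It commutes with $v$, so $\partial\Phi=0$.

\vspace{.1cm}
\n{\bf Step 3: Exactness.}
Fix $\mu\vdash n$, and multiply (\ref{eq ses}) by $e_\mu$ on the right.
By Proposition \ref{prop E}(a) and Lemma \ref{lem interp}(1), $\partial$ is bijective on the product of the factors with $i\in\x(\mu)$.
So $\partial$ is surjective, and its kernel projects isomorphically onto the remaining factors.
It remains to show that $\Phi$ induces an isomorphism
$$\Psi:Qe_\mu\ra\prod_{i\notin\x(\mu)}E_ie_\mu\cong\bigoplus_{\nu\in\Res(\mu)}V_\nu .$$
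Both sides vanish for $n=0$, so let $n>0$.
An injection of $m+1$ points into $n$ points consists of the image of the last point and an injection of $m$ points into the other $n-1$.
This and the branching rule give
$$Qe_\mu\cong B1(n-1)\ot_{\K[S(n-1)]}\K[S(n)]e_\mu\cong\bigoplus_{\nu\in\Res(\mu)}V_\nu .$$
For partitions of equal size, $\Hom_B(V_\nu,V_{\nu'})$ is $\K$ if $\nu=\nu'$ and zero otherwise.
So we only need $\Psi$ to be nonzero on each summand.
Let $\nu=\mu^i$, and take $0\ne q\in\pi_\nu\K[S(n)]e_\mu\subset Q(n-1,n)$.
Then
$$u_i\Phi_{\wt\gamma_i}(q)=(\gamma_iv-v\gamma_i)q=\big(\gamma_i(\nu)-\gamma_i(\mu)\big)\,vq .$$
This is nonzero, because $i\in\x(\nu)$ and $i\notin\x(\mu)$.
\end{proof}

\begin{example}
Let $\mu=(2)$ and $\nu=(1)$, so that $\x(\mu)=(0,1,3,\dots)$ and $\x(\nu)=(0,2,3,\dots)$.
For $i=0,1,2$, the differences $\gamma_i(\nu)-\gamma_i(\mu)$ are $-1,1,-\frac12$.
Up to a scalar, this is the vector $(2,-2,1)$ found in \cite[Example 5.11]{T2}.
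\end{example}

\subsection{The case of $P$}
As in \cite{T2}, the statement for $P$ follows by adjunction.
For a bimodule $M$ over $R$, put $M^\vee=\bigoplus_{\x,\y}\Hom_R(M\mb_\y,R\mb_\x)$, and similarly over $B$.
We only dualize projective or semifree left modules, so this is the derived dual, and it is preserved by $\cg$.
If all $M\mb_\y$ are perfect, then $M^\vee$ is the right adjoint of $M$ and determines $M$.
The definitions give $P^\vee=Q$ and $T(2i)^\vee=T(2i-1)$, the latter with counit $u_i$.

\begin{lemma}\label{lem adj}
There is an isomorphism $T(2i+1)^\vee\cong T(2i)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem free} to $T(2i+1)T(2i)=\bigoplus_\z T(2i+1)\mb_{(i,\z)}$.
The generators with $a>1$ span the words which move the first strand, and this span is a DG subbimodule.
The quotient is free on the longest generators $(-1)^{\#\{b\,:\,z_b\le i\}}\xi_1\mb_{(i,\z)}$.
With these signs they commute with the action of $R$, by (R1).
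We obtain a map of DG bimodules $\tr:T(2i+1)T(2i)\ra R$.

The left module $T(2i+1)\mb_\y$ is free on certain prefixes of $\xi_1$.
By the mirror image of Lemma \ref{lem free}, the right module $\mb_\y T(2i)$ is free on the complementary suffixes.
The pairing $\tr(fg)$ is $\pm1$ on complementary pairs, and zero when $fg$ is shorter than $\xi_1$.
It is triangular, hence perfect.
\end{proof}

Let $\wt u_i:R\ra T(2i)T(2i+1)$ be the unit of this adjunction.
Its dual is $u_i$.
In charge zero, define
$$\ov P=\Big(\bigoplus_{j>0}R_0[1]\ \oplus\ \bigoplus_{i\in\Z}T(2i)T(2i+1),\quad d_{j,i}=\frac{\wt u_i}{(j-i)!}\ \text{ for } i\le j\Big).$$

\begin{cor}\label{cor P}
There is an isomorphism $\cg(P)\cong\ov P$ in $D(R_0^e)$.
\end{cor}
\begin{proof}
Duality turns sums into products, so $\ov P^\vee\cong\ov Q\cong\cg(Q)\cong\cg(P)^\vee$.
The modules $Pe_\mu$ are finitely generated projective.
It remains to check that $\ov P\mb_\y$ is perfect for $\y=\x(\mu)$.

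Suppose that $y_a=i$.
Apply Lemma \ref{lem free} to $T(2i)T(2i+1)\mb_\y$.
The generator $\tau_{a+1}\mb_\y$, if present, contributes a subcomplex which is contractible by (\ref{eq contr}).
In the quotient, $\wt u_i(\mb_\y)=\pm\tau_a^{-1}\ot\tau_a\xi_a\mb_\y$, so $\wt u_i$ maps $R\mb_\y$ isomorphically onto it.
Thus the cone of $\wt u_i$ on $R\mb_\y$ is acyclic for all $i\in\y$, and in particular for all large $i$.

For large $n$, the terms of $\ov P\mb_\y$ with $i,j\le n$ form a perfect subcomplex.
The quotient has an exhaustive increasing filtration by these acyclic cones, so it is acyclic.
\end{proof}

\end{document}
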